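# The Block Sensitivity of Graph Properties: An Asymptotically Tight Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The block sensitivity of a graph property is the largest number of pairwise disjoint sets of vertex pairs such that, in some graph, toggling any one of the sets changes whether the property holds. Allowing only sets of size one gives the sensitivity. Turán [Inform. Process. Lett. 84] conjectured that every non-trivial property of $n$-vertex graphs has sensitivity at least $n-1$. This bound is known for monotone properties, and for certificate complexity it follows from classical graph packing. For arbitrary properties, the best lower bound in the literature is the $\lfloor n/2\rfloor$ of Karpas, for sensitivity and for block sensitivity alike.

We determine the minimum block sensitivity up to lower-order terms: every non-trivial property of $n$-vertex graphs has block sensitivity at least $(1-o(1))n$, whereas "having an isolated vertex" has block sensitivity $n-1$. The same lower bound holds for directed graphs. Turán's conjecture for sensitivity itself remains open.

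The proof starts from a minimal graph with the property and repeatedly replaces it by a simpler one. In each step we delete some vertices and make the remaining graph so symmetric that they can be put back in more than $n$ edge-disjoint ways. Three extremal choices, made in a fixed order, ensure progress. The first produces many isolated vertices. The second uses independent transversals to bound the maximum degree. The third increases the number of isolated vertices until it becomes impossibly large.

## 1 Introduction

A recurring theme in query complexity is that symmetry makes Boolean functions hard. The classical test case is that of graph properties: the input lists which pairs of $n$ vertices are adjacent, and the output does not depend on the names of the vertices. Every non-trivial monotone property requires $\Omega(n^2)$ deterministic queries [17] and $\Omega(n^{3/2})$ randomized queries [20].

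Without monotonicity the picture changes. Some non-trivial properties, such as being a scorpion graph, can be decided with $O(n)$ queries [1]. The standard combinatorial complexity measures then have minima of order $n$, and the question becomes how small each of them can be. We answer this question asymptotically for block sensitivity. Nisan [16] introduced this measure as a relaxation of the sensitivity of Cook, Dwork and Reischuk [5], and it is one of the basic tools for proving query lower bounds.

Formally, we identify a graph on $V=\{1,\dots,n\}$ with its set of edges. A *graph property* is a function $f$ from such graphs to $\{0,1\}$ that is invariant under permutations of $V$. It is *non-trivial* if it is not constant. A set $B$ of vertex pairs is a *sensitive block* at $G$ if $f(G\triangle B)\ne f(G)$. We consider three measures, each maximized over all graphs $G$:

- The *sensitivity* $\mathrm{s}(f)$ counts the sensitive blocks of size one.
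- The *block sensitivity* $\mathrm{bs}(f)$ is the largest number of pairwise disjoint sensitive blocks.
- The *certificate complexity* $\mathrm{C}(f)$ is the smallest size of a set of pairs that meets every sensitive block.

Clearly $\mathrm{s}(f)\le\mathrm{bs}(f)\le\mathrm{C}(f)$.

For the property of having an isolated vertex, all three measures equal $n-1$. If $v$ is isolated, every sensitive block contains one of the $n-1$ pairs at $v$. If no vertex is isolated, every sensitive block contains an edge of a fixed spanning forest. Finally, each edge of the spanning star is sensitive.

### 1.1 Prior Work

Turán [21] proved that $\mathrm{s}(f)\ge\lfloor n/4\rfloor$ for every non-trivial graph property, and he conjectured that the example above is extremal.

**Conjecture 1.1** ([21]). *Every non-trivial property $f$ of $n$-vertex graphs satisfies $\mathrm{s}(f)\ge n-1$.*

Wegener [22] confirmed the conjecture for monotone properties, for which the three measures coincide [16]. For arbitrary properties, Sun [19] raised Turán's bound to $6n/17$. The strongest bound in the literature is the following.

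**Theorem 1.2** (Karpas [14]). *For all sufficiently large $n$, every non-trivial property $f$ of $n$-vertex graphs satisfies $\mathrm{s}(f)\ge\lfloor n/2\rfloor$.*

Analogous questions have been studied for bipartite graphs [7] and for hypergraphs [2, 15].

For certificate complexity, the bound $n-1$ is a consequence of graph packing. Two graphs with at most $n-2$ edges each can be placed edge-disjointly on $V$ [3, 18]. Hence a certificate for each of the two values of $f$, both of size at most $n-2$, could be satisfied simultaneously.

Block sensitivity lies between the settled case and the conjectured one. A linear lower bound can be proved directly [4], but to our knowledge nothing better than Theorem 1.2 has been published. General relations between the measures do not determine the constant. Certificate complexity can be quadratic in block sensitivity [8], and Huang's theorem [12] relates block sensitivity to sensitivity only up to a polynomial. The two can also be far apart for graph properties: containing an isolated triangle has sensitivity $\Theta(n)$ and block sensitivity $\Theta(n^2)$ [2].

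### 1.2 Our Results

We show that the bound of Conjecture 1.1 holds asymptotically for block sensitivity, with no assumption on the property.

**Main Theorem 1.** *For every $\varepsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$, every non-trivial property $f$ of $n$-vertex graphs satisfies*
$$\mathrm{bs}(f)>(1-\varepsilon)n.$$

Thus the minimum block sensitivity of a non-trivial graph property is $(1-o(1))n$. The same follows for every measure between block sensitivity and certificate complexity, such as fractional block sensitivity.

The argument also applies to directed graphs, where the input lists which ordered pairs of distinct vertices are arcs.

**Main Theorem 2.** *The minimum block sensitivity of a non-trivial property of $n$-vertex directed graphs is $(1\pm o(1))n$.*

Our results fall short of Conjecture 1.1 in two ways. We do not remove the $o(n)$ term. We also make essential use of large blocks, so we obtain no new bound on $\mathrm{s}(f)$.

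### 1.3 Technical Overview

Suppose that $f$ is false on the empty graph and that $b:=\mathrm{bs}(f)\le(1-\varepsilon)n$. Call an inclusion-minimal graph satisfying $f$ a *witness*. A witness has at most $b$ edges, because each edge is sensitive. It also has fewer than $b$ isolated vertices, because any one of them can take over the role of a deleted vertex. Counting the edges, isolated vertices and tree components of a witness is also the starting point of Sun [19] and Karpas [14]. On their own, these counts give nothing for $b>n/2$.

Our basic step deletes a set $X$ of vertices from a witness and closes the remaining graph under a permutation group. We choose the group so that $X$ can be reattached in more than $b$ edge-disjoint ways, all giving isomorphic graphs that satisfy $f$. The graph without $X$ must then satisfy $f$ as well. Closing under a group adds edges, however, and we have no control over which of them a new witness keeps. We therefore use three measures of progress, one after the other.

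1. We maximize a vector of weighted Hall deficiencies. This rules out witnesses with many small tree components, and so yields a witness with linearly many isolated vertices. The vector is a form of the bottleneck decomposition known from polymatroids and market equilibria [6, 23].

2. We minimize the maximum degree, a choice also used in lower bounds for randomized query complexity [9, 24]. The group now creates copies of the high-degree vertices on isolated vertices. For the reattachments to be disjoint, the vertices of $X$ must share few neighbours. This can be impossible when high-degree vertices are adjacent to each other. We therefore first break up large connected sets of such vertices, without raising the maximum degree. Both steps select $X$ by Haxell's theorem on independent transversals [10].

3. Once the degree is bounded, we create twins out of vertices that are already in use. Each round gains linearly many isolated vertices and keeps the degree bounded. A bounded number of rounds gives a contradiction.

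### 1.4 Organization of the Paper

Section 2 fixes notation and collects elementary facts on witnesses. Section 3 finds a witness with many isolated vertices. Section 4 proves the symmetrization step. Section 5 uses it to bound the degree, and Section 6 uses it to complete the proof of Main Theorem 1. Directed graphs are treated in Section 7.

## 2 Preliminaries

All graphs have vertex set $V$. We write $|G|$ for the number of edges of $G$ and $\Delta(G)$ for its maximum degree. For $U\subseteq V$, the graph $G-U$ arises by deleting all edges that meet $U$; the vertices of $U$ remain as isolated vertices. We write $N_G(U)$ for the set of vertices with a neighbour in $U$.

Let $\mathrm{iso}(G)$ be the number of isolated vertices of $G$, and let $\mathrm{tr}(G)$ be the number of components that are trees with at least one edge. Every other component has at least as many edges as vertices, so
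$$|G|+\mathrm{iso}(G)+\mathrm{tr}(G)\ge n.\tag{1}$$

**Graph Properties and Witnesses.** The rest of this section and Sections 3–6 form a proof by contradiction. We fix $\varepsilon\in(0,1/10]$ and a non-trivial graph property $f$ with
$$b:=\mathrm{bs}(f)\le(1-\varepsilon)n,$$
where $n$ is sufficiently large in terms of $\varepsilon$. A graph $G$ is *accepted* if $f(G)=1$ and *rejected* otherwise. Replacing $f$ by $1-f$ if necessary, we assume that the empty graph is rejected.

A *witness* is an accepted graph all of whose proper subgraphs are rejected. It is *roomy* if it has at least $\varepsilon n/2$ isolated vertices.

The following fact restates the definition of $b$.

**Fact 2.1.** *Let $B_1,\dots,B_m$ be pairwise disjoint sets of pairs, where $m>b$, and let $G$ be a graph. Then $f(G\triangle B_j)=f(G)$ for some $j$. In particular, if all graphs $G\triangle B_j$ are isomorphic to a graph $G'$, then $f(G')=f(G)$.*

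**Lemma 2.2.** *Every witness $H$ has at most $b$ edges and more than $\varepsilon n$ non-isolated vertices. In particular, for every $\theta>0$ it has at most $2n/\theta$ vertices of degree at least $\theta$.*

*Proof.* Each edge of $H$ is a sensitive block at $H$, so $|H|\le b$. Let $x$ be a non-isolated vertex. Then $H-\{x\}$ is rejected. If $u=x$ or $u$ is isolated in $H$, then adding the pairs $\{uy: y\in N_H(x)\}$ to $H-\{x\}$ gives a copy of $H$. These sets are pairwise disjoint, so $\mathrm{iso}(H)+1\le b$. ∎

**Lemma 2.3.** *Let $G$ be a graph with at least $\varepsilon n/4$ isolated vertices, and let $T$ be the edge set of a component with at most $10/\varepsilon$ vertices. Then $f(G\setminus T)=f(G)$.*

*Proof.* We choose $n$ pairwise edge-disjoint copies of $T$ on the isolated vertices of $G$, one at a time. This is possible because a uniformly random copy shares an edge with the earlier ones with probability at most $n|T|^2/\binom{\mathrm{iso}(G)}{2}<1$. Adding any one of the copies to $G\setminus T$ gives a graph isomorphic to $G$. Now apply Fact 2.1. ∎

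**Corollary 2.4.** *Every accepted graph with at least $\varepsilon n/4$ isolated vertices contains a roomy witness.*

*Proof.* Let $H$ be a witness contained in the graph. By Lemma 2.3, every component of $H$ with an edge has more than $10/\varepsilon$ vertices. Hence $\mathrm{tr}(H)\le\varepsilon n/10$, and (1) gives $\mathrm{iso}(H)\ge n-b-\varepsilon n/10\ge\varepsilon n/2$. ∎

**Independent Transversals.** We use one result from the literature.

**Theorem 2.5** (Haxell [10]). *Let $d$ be a positive integer. If the vertex set of a graph of maximum degree at most $d$ is partitioned into classes of size at least $2d$, then some independent set contains exactly one vertex of each class.*

In our applications, the vertices of this auxiliary graph are called *candidates* and its edges are called *conflicts*.

## 3 Witnesses with Many Isolated Vertices

The goal of this section is the following statement.

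**Proposition 3.1.** *There is a roomy witness.*

For a graph $G$ and a number $\tau>0$, set
$$\delta_\tau(G):=\max_{S\subseteq V}\bigl(|S|-\tau\,|N_G(S)|\bigr).$$
This quantity is non-negative and additive over components, and it does not decrease when edges are deleted. The *profile* of $G$ lists $\delta_\tau(G)$ for all fractions $\tau$ with numerator and denominator in $\{1,\dots,n\}$, in decreasing order of $\tau$.

*Proof of Proposition 3.1.* Choose an accepted graph $H$ with lexicographically largest profile. Passing to a subgraph does not decrease any entry, so we may take $H$ to be a witness. By Corollary 2.4, it suffices to show that $\mathrm{iso}(H)\ge\varepsilon n/4$. Suppose otherwise.

By (1), we have $\mathrm{tr}(H)\ge3\varepsilon n/4$. At most $\varepsilon n/4$ components have more than $4/\varepsilon$ vertices. Hence there are $\ell\ge cn$ components isomorphic to a single tree $T$ with at least one edge, where $c>0$ depends only on $\varepsilon$. We index these components by $\mathbb Z_\ell$.

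Let $\tau_0$ be the maximum of $|S|/|N_T(S)|$ over all non-empty $S\subseteq V(T)$. Then $\delta_\tau(T)=0$ for all $\tau\ge\tau_0$. The parts of a set $S$ in the two colour classes of $T$ have disjoint neighbourhoods. The maximum is therefore attained by a set $S_0$ contained in one colour class. Fix a vertex $x\in S_0$.

In the $i$-th copy of $T$, let $x_i$ be the copy of $x$ and let $R_i$ be the set of the other vertices. Let $L_{ij}$ be the set of pairs joining $x_i$ to the copies of $N_T(x)$ in $R_j$. These sets are pairwise disjoint.

We view a set $\Lambda\subseteq\mathbb Z_\ell\times\mathbb Z_\ell$ as a bipartite graph with a left and a right side. Let $H(\Lambda)$ arise from $H$ by deleting all sets $L_{ii}$ and then adding $L_{ij}$ for every $(i,j)\in\Lambda$. Thus $H=H(\Lambda_0)$ for the diagonal $\Lambda_0$. Permuting either side of $\Lambda$ does not change the isomorphism type of $H(\Lambda)$.

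**Claim 3.2.** *If some set $I$ of left vertices of $\Lambda$ has fewer than $|I|$ neighbours, then $H(\Lambda)$ is rejected.*

*Proof.* Let $J$ be the set of neighbours of $I$. Let $S$ consist of the vertices $x_i$ for $i\in I$ and the copies of $S_0\setminus\{x\}$ in $R_j$ for $j\in J$. No vertex of $S_0$ is adjacent to $x$ in $T$. So all neighbours of $S$ in $H(\Lambda)$ lie in the copies of $N_T(S_0)$ in the sets $R_j$ with $j\in J$. It follows that
$$|S|-\tau_0|N_{H(\Lambda)}(S)|\ \ge\ |I|+|J|(|S_0|-1)-|J|\,|S_0|\ \ge\ 1.$$

The vertices of the $\ell$ trees form a union of components in both $H$ and $H(\Lambda)$, and the two graphs agree elsewhere. In $H$, these components contribute $0$ to $\delta_\tau$ for all $\tau\ge\tau_0$. Hence $\delta_\tau(H(\Lambda))\ge\delta_\tau(H)$ for all $\tau\ge\tau_0$, with strict inequality at $\tau_0$. So $H(\Lambda)$ has a larger profile than $H$, and it must be rejected. ∎

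Set $m:=\lceil\sqrt n\,\rceil$. For $a=h(2m+2)$ with $h\in\{1,\dots,\lceil1/c\rceil\}$, define
$$p:=0,\qquad q:=-a,\qquad s:=-2a-1,$$
$$A:=\{a+2,\dots,a+m+1\},\qquad A':=\{s-(a+m+2),\dots,s-(a+2m+1)\},$$
$$Q_a:=\{(q,p),(s,q)\}\cup(\{p\}\times A)\cup(A'\times\{s\}).$$
The indices $p,q,s$ and the elements of $A\cup A'$ are distinct integers of absolute value $O(\sqrt n)$, so they remain distinct modulo $\ell$. From now on, fix one value of $a$ and set $\Lambda_1:=\Lambda_0\cup Q_a$.

**Claim 3.3.** *The graph $H(\Lambda_1)$ is accepted.*

*Proof.* For each admissible value $a'$, the differences $j-i$ of the pairs $(i,j)\in Q_{a'}$ are $a',a'+1,\dots,a'+2m+1$, each occurring once. These ranges are disjoint for different values of $a'$. Hence the translates $Q_{a'}+(t,t)$, over all $a'$ and all $t\in\mathbb Z_\ell$, are pairwise disjoint and avoid $\Lambda_0$. There are $\lceil1/c\rceil\ell\ge n$ of them, and adding any one to $\Lambda_0$ gives a copy of $\Lambda_1$. The claim follows from Fact 2.1. ∎

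Let $\Lambda_2:=\Lambda_1\setminus\{(q,q)\}$. Apart from single edges, $\Lambda_2$ consists of two spiders, each with $m+1$ legs of length two:

- The first is centred at the left vertex $p$, and its legs end in the left vertices $\{q\}\cup A$.
- The second is centred at the right vertex $s$, and its legs end in the right vertices $\{q\}\cup A'$.

Joining the end of any leg of the first spider to the end of any leg of the second gives a copy of $\Lambda_1$. There are $(m+1)^2>n$ ways to do this, so $H(\Lambda_2)$ is accepted by Fact 2.1. But the first spider has $m+2$ left vertices and only $m+1$ right vertices. This contradicts Claim 3.2. ∎

## 4 Symmetrizing a Witness

We now prove the step on which the next two sections rest. Let $X\subseteq V$, and let $\Gamma$ be a group of permutations of $V$ that fixes every vertex of $X$. A vertex is *moved* if some element of $\Gamma$ does not fix it. For a graph $H$, define
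$$H^\circ:=\bigcup_{\sigma\in\Gamma}\sigma(H-X)\qquad\text{and}\qquad H^+:=H\cup H^\circ.$$
So $H^\circ$ is invariant under $\Gamma$, and $H^+$ arises from it by putting back the edges of $H$ at $X$.

**Proposition 4.1.** *Let $H$ be a roomy witness and let $X$ be an independent set of non-isolated vertices of $H$. Let $\Gamma$ fix every vertex of $X$ and move at most $\varepsilon n/20$ vertices. Let $I$ be the set of isolated vertices of $H$ that are not moved, so that $|I|\ge\varepsilon n/4$. Suppose that the following two conditions hold.*

**(A)** *The graph $H^+-F$ is accepted for some set $F$ of moved vertices.*

**(B)** *There are more than $b$ pairs $(\sigma_j,\varphi_j)$, with $\sigma_j\in\Gamma$ and $\varphi_j\colon X\to I$ injective, such that the sets*
$$B_j:=\{\varphi_j(x)\,\sigma_j(y): x\in X,\ xy\in H\}$$
*are pairwise disjoint.*

*Then $H^\circ$ contains a roomy witness.*

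*Proof.* We first restore the edges at $F$, at the price of passing to a subgraph of $H$. This is the main use of the gap between $b$ and $n$.

**Claim 4.2.** *There is a subgraph $K\subseteq H$ such that $K^+$ is accepted.*

*Proof.* Consider all pairs $(K,F')$ with $K\subseteq H$ and $F'\subseteq F$ such that $G:=K^+-F'$ is accepted. By (A), such a pair exists. Choose one with $|F'|$ minimum and, subject to this, with $K$ inclusion-minimal. Suppose that $F'$ contains a vertex $h$.

Let $M$ be the set of moved vertices, and let $J\supseteq I$ be the set of isolated vertices of $K$ outside $M$. The vertices of $J$ are isolated in $K^+$. We exhibit two families of sensitive blocks at $G$.

First, $G$ is the union of the sets $O(e):=\{e\}^+-F'$ over all $e\in K$. Let $B_e$ consist of the pairs that lie in $O(e)$ and in no other $O(e')$. The sets $B_e$ are pairwise disjoint subsets of $G$. Each is sensitive, because $G\setminus B_e=(K\setminus\{e\})^+-F'$ is rejected by the choice of $K$.

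Second, the graph $K^+-(F'\setminus\{h\})$ is rejected by the choice of $F'$. It arises from $G$ by joining the isolated vertex $h$ to a set $R$ that is disjoint from $J$. Joining any vertex $u\in J$ to $R$ instead gives an isomorphic graph. This yields $|J|$ pairwise disjoint sensitive blocks, all disjoint from $G$.

Combining the two families and using (1), we obtain
$$b\ \ge\ |K|+\mathrm{iso}(K)-|M|\ \ge\ n-\mathrm{tr}(K)-|M|.\tag{2}$$

Now let $T$ be a component of $K$ that has an edge and avoids $M$. All vertices of $T$ are fixed by $\Gamma$, so $T$ is also a component of $G$. Moreover, $G\setminus T=(K\setminus T)^+-F'$ is rejected. By Lemma 2.3, $T$ has more than $10/\varepsilon$ vertices. Hence $\mathrm{tr}(K)\le|M|+\varepsilon n/10$, and (2) gives $b\ge n-\varepsilon n/5$, a contradiction. Thus $F'$ is empty. ∎

Let $K$ be as in the claim, and define $B'_j\subseteq B_j$ like $B_j$, but with $K$ in place of $H$. The graph $K^\circ$ is invariant under $\Gamma$, and the vertices of $X\cup I$ are isolated in it. Hence $K^\circ\cup B_j'$ is the image of $K^+$ under the permutation that applies $\sigma_j$ and then swaps each $x\in X$ with $\varphi_j(x)$. By (B) and Fact 2.1, the graph $K^\circ\subseteq H^\circ$ is accepted. It has at least $|I|$ isolated vertices, so Corollary 2.4 completes the proof. ∎

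## 5 Witnesses of Bounded Degree

In this section we prove the following.

**Proposition 5.1.** *There is a roomy witness of maximum degree at most $D_0$, where $D_0$ depends only on $\varepsilon$.*

We use the constants
$$\kappa:=\lceil9/\varepsilon\rceil,\qquad k:=\lceil480\kappa^2/\varepsilon\rceil,\qquad D_0:=\lceil80(8\kappa k^2)^2/\varepsilon\rceil.$$

### 5.1 Copying a Set of Vertices

Call a set $X$ of non-isolated vertices *$\chi$-scattered* if it is independent and can be partitioned into $\chi$ classes (possibly empty), each consisting of vertices with pairwise disjoint neighbourhoods.

Given a graph $H$, a set $W\subseteq V\setminus X$ of non-isolated vertices and an integer $r$, we define a *copying graph* as follows. Choose a set $F$ of $(r-1)|W|$ isolated vertices of $H$. Let $\sigma$ be a permutation that puts each vertex of $W$ on a cycle with $r-1$ vertices of $F$ and fixes all other vertices. The copying graph is $H^\circ$ for the group generated by $\sigma$. It has three properties.

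- **(C1)** The graph induced on $W\cup F$ is the disjoint union of $r$ copies of $(H-X)[W]$.
- **(C2)** For $w\in W$, every copy $\sigma^i(w)$ has the degree that $w$ has in $H-X$.
- **(C3)** Every vertex $u\notin W\cup F$ has degree at most $r\deg_{H-X}(u)$.

**Lemma 5.2.** *Let $H$ be a roomy witness, let $X$ be $\chi$-scattered in $H$ with $\chi\le8k^2$, and set $r:=\kappa\chi$. Let $W\subseteq V\setminus X$ be a set of non-isolated vertices with $N_H(X)\subseteq W$ and $r|W|\le\varepsilon n/20$. Then the copying graph contains a roomy witness.*

*Proof.* We apply Proposition 4.1. The group moves $r|W|$ vertices, and (A) holds because $H^+-F=H$.

For (B), let $X_1,\dots,X_\chi$ be the classes of $X$. Choose disjoint sets $I_1,\dots,I_\chi\subseteq I$ of size $m:=\lfloor\varepsilon n/(4\chi)\rfloor$, and identify each of them with $\mathbb Z_m$. The vertices of $X_c$ have disjoint non-empty neighbourhoods in $W$, so $|X_c|\le|W|\le m$. Fix an injection $x\mapsto a_x$ from each $X_c$ to $\mathbb Z_m$.

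For $t\in\mathbb Z_m$, let $\varphi_t$ send $x\in X_c$ to the vertex $a_x+t$ of $I_c$. Consider the pairs $(\sigma^i,\varphi_t)$ for $0\le i<r$ and $t\in\mathbb Z_m$. A vertex pair $\varphi_t(x)\sigma^i(y)$ determines $i$, $y$ and the class $c$. It then determines $x$ as the only neighbour of $y$ in $X_c$, and hence it determines $t$. So the corresponding sets are pairwise disjoint. Their number is $rm\ge\kappa\varepsilon n/8>b$. ∎

### 5.2 Choosing the Vertices to Delete

*Proof of Proposition 5.1.* By Proposition 3.1, roomy witnesses exist. Let $\Delta$ be the smallest maximum degree of a roomy witness, and suppose that $\Delta>D_0$.

In any graph, call a vertex *heavy* if its degree is at least $k$, and *light* otherwise. A *cluster* is the vertex set of a component of the subgraph induced by the heavy vertices. A cluster is *large* if it has at least $\Delta/2$ vertices, and its *weight* is the sum of the degrees of its vertices. Let $P(G)$ be the maximum weight of a large cluster of $G$, or $0$ if there is none.

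Among the roomy witnesses of maximum degree $\Delta$, choose $H$ with $P(H)$ minimum. We first rule out large clusters and then lower the maximum degree.

**Claim 5.3.** *The graph $H$ has no large cluster.*

*Proof.* Suppose that it has one. By Lemma 2.2, there are at most $2n/k$ heavy vertices and hence at most $4n/(k\Delta)$ large clusters. Call a large cluster *open* if at least $2k^2\Delta$ edges join it to light vertices, and *closed* otherwise. We select vertices for the two kinds in turn.

For each open cluster, take its edges to light vertices as a class of candidates. Two candidates conflict if their light ends have distance at most two in $H$. At most $k\Delta$ vertices lie within distance two of a light vertex, and each light vertex belongs to fewer than $k$ candidates. So every candidate has at most $k^2\Delta$ conflicts. Theorem 2.5 yields a set $X_1$ of light vertices, pairwise at distance at least three, such that every open cluster has a neighbour in $X_1$.

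Next, consider the closed clusters that have no neighbour in $X_1$. In each of them, fewer than $\Delta/4$ vertices have $8k^2$ or more light neighbours. Take the other vertices as a class of candidates; there are at least $\Delta/4\ge16k^3$ of them. Two candidates conflict if they lie in different clusters and have a common neighbour. Such a neighbour is light, so every candidate has at most $8k^3$ conflicts. Theorem 2.5 yields a set $X_2$ with one vertex from each of these clusters and with pairwise disjoint neighbourhoods.

The set $X:=X_1\cup X_2$ is independent, and hence $2$-scattered. Every large cluster contains a vertex of $X$ or has a neighbour in $X$. Furthermore, $|N_H(X)|\le\Delta|X|\le4n/k$. Set $r:=2\kappa$ and
$$W:=N_H(X)\cup\{u\notin X:\deg_H(u)\ge k/r\}.$$
Then
$$r|W|\le r\left(\frac{4n}{k}+\frac{2nr}{k}\right)\le\frac{6r^2n}{k}\le\frac{\varepsilon n}{20}.$$
By Lemma 5.2, the copying graph contains a roomy witness $H'$.

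By (C3), the vertices outside $W\cup F$ are light in $H'$. Together with (C2), this gives $\Delta(H')\le\Delta$, and so $\Delta(H')=\Delta$ by the choice of $\Delta$. By (C1) and (C2), a large cluster of $H'$ is a copy of a subset of a large cluster $C$ of $H$. Its weight is at most
$$\sum_{w\in C}\deg_{H-X}(w)<\sum_{w\in C}\deg_H(w)\le P(H).$$
Thus $P(H')<P(H)$, a contradiction. ∎

By Claim 5.3, every vertex of degree $\Delta$ has more than $\Delta/2$ light neighbours. Set $\chi:=8k^2$, and note that $\chi\le\Delta$. For each vertex $u$ of degree $\Delta$, take as a class of candidates all triples $(u,x,c)$ in which $x$ is a light neighbour of $u$ and $c\in\{1,\dots,\chi\}$. Each class has size at least $\chi\Delta/2=4k^2\Delta$.

Two distinct candidates $(u,x,c)$ and $(u',x',c')$ conflict if $xx'\in H$, or if $c=c'$ and $N_H(x)\cap N_H(x')\neq\emptyset$. A candidate has at most $k\cdot k\chi$ conflicts of the first kind and at most $k\Delta\cdot k$ of the second kind. This is at most $2k^2\Delta$ in total.

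Apply Theorem 2.5, and let $X$ be the set of light vertices that occur in the selected triples. Assign each $x\in X$ to the class $c$ of one selected triple containing it. Then $X$ is $\chi$-scattered, every vertex of degree $\Delta$ has a neighbour in $X$, and $|X|\le2n/\Delta$. Set $r:=\kappa\chi$ and
$$W:=N_H(X)\cup\{u\notin X:\deg_H(u)\ge\Delta/r\}.$$
Since $k\le r$ and $\Delta>D_0\ge80r^2/\varepsilon$, we have
$$r|W|\le r\left(\frac{2nk}{\Delta}+\frac{2nr}{\Delta}\right)\le\frac{4r^2n}{\Delta}\le\frac{\varepsilon n}{20}.$$
By Lemma 5.2, the copying graph contains a roomy witness. By (C2) and (C3), its maximum degree is less than $\Delta$. This contradicts the choice of $\Delta$. ∎

## 6 Shrinking a Witness of Bounded Degree

The copies of Section 5 use up isolated vertices. For witnesses of bounded degree we can avoid almost all of this cost. It is important that the gain $\gamma$ below does not depend on the degree bound $D$.

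**Proposition 6.1.** *There is a $\gamma>0$, depending only on $\varepsilon$, with the following property. For every positive integer $D$ there is a $D'=D'(\varepsilon,D)$ such that, if $n$ is sufficiently large in terms of $\varepsilon$ and $D$, then for every roomy witness $H$ with $\Delta(H)\le D$ there is a roomy witness $H'$ with*
$$\Delta(H')\le D'\qquad\text{and}\qquad\mathrm{iso}(H')\ge\mathrm{iso}(H)+\gamma n.$$

*Proof.* Set
$$d:=\lceil4/\varepsilon\rceil,\quad Q:=\lceil16d/\varepsilon\rceil,\quad\gamma:=\frac{\varepsilon}{80Qd},\quad L:=QD,\quad D':=L^2D.$$
By Lemma 2.2, more than $\varepsilon n/2$ vertices of $H$ have degree between $1$ and $d$. They contain an independent set of size at least $\varepsilon n/(2d+2)$, and hence an independent set $X$ of size $\lceil2\gamma n\rceil$.

For $y\in N_H(X)$, let $\mu_y\le D$ be the number of neighbours of $y$ in $X$. We have
$$|X|\le\varepsilon n/20\qquad\text{and}\qquad\sum_yQ\mu_y\le Qd|X|\le\varepsilon n/20.\tag{3}$$

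We maintain a partition of $V$ into *bags*, starting with singletons. Only the bags of the vertices $y\in N_H(X)$ grow, and each of them contains exactly one vertex of $N_H(X)$. The bag of $y$ is *full* when it has $Q\mu_y\le L$ vertices.

Let $\Gamma$ be the group of all permutations that preserve every bag. Then $H^\circ$ consists of the pairs $uu'$ for which $H-X$ has an edge with one end in the bag of $u$ and the other end in the bag of $u'$. In particular, $\Delta(H^\circ)\le L^2D=D'$ at all times. Initially, $H^+=H$ is accepted.

Call a vertex *spare* if it is non-isolated in $H$, lies outside $X\cup N_H(X)$, and forms a singleton bag. By Lemma 2.2 and (3), there are always at least $\varepsilon n/2$ spare vertices. A *move* merges the bag of a spare vertex into a non-full bag of a vertex of $N_H(X)$. Set $C:=2LD'(LD+1)$.

**Claim 6.2.** *If $H^+$ is accepted and at least $2C/\varepsilon$ bags of vertices of $N_H(X)$ are not full, then $H^+$ is still accepted after some move.*

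*Proof.* There are at least $Cn$ possible moves. Each move adds a set of pairs to $H^+$. All of these pairs meet the merged bag, so there are at most $LD'$ of them.

We bound the number of moves that add a given pair $uu'$. After such a move, $H-X$ has an edge $ww'$ with $w$ in the bag of $u$ and $w'$ in the bag of $u'$. This was not so before the move. By symmetry, we may assume that $u$ and $w$ were in different bags, which are then the two merged bags. We distinguish two cases, in which all bags refer to the partition before the move.

- If $w'$ is in the bag of $u'$, then an edge of $H$ joins the bag of $w$ to the bag of $u'$.
- Otherwise, $u'$ and $w'$ also lie in different ones of the two merged bags. One of these bags is a singleton, so they cannot contain $\{u,u'\}$ and $\{w,w'\}$, respectively. Hence $u'$ is in the bag of $w$.

In both cases, one merged bag contains $u$, and the other equals or is adjacent to the bag of $u'$. Allowing for the two roles of $u$ and $u'$, at most $2(LD+1)$ moves add the pair.

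So the set added by a move meets the sets of at most $C$ moves, including its own. A greedy choice gives $n>b$ moves with pairwise disjoint sets. The claim follows from Fact 2.1. ∎

We make moves as long as Claim 6.2 applies. We then fill the remaining non-full bags with a set $F$ of isolated vertices of $H$. We have $|F|\le2CL/\varepsilon\le\gamma n$. From now on, $\Gamma$ refers to this final partition. By (3), it moves at most $\varepsilon n/20$ vertices.

The vertices of $F$ are isolated in $H$, so adding them to bags does not change which bags are adjacent. Hence $H^+-F$ is the accepted graph that we had before adding $F$. This is condition (A) of Proposition 4.1.

**Claim 6.3.** *Condition (B) of Proposition 4.1 holds.*

*Proof.* Choose $\sigma_1,\dots,\sigma_n\in\Gamma$ such that, for each $y\in N_H(X)$, the sequence $\sigma_1(y),\sigma_2(y),\dots$ runs cyclically through the bag of $y$. A vertex of that bag equals $\sigma_j(y)$ for at most $n/(Q\mu_y)+1$ indices $j$. However the maps $\varphi_j$ are chosen, such a vertex therefore lies in at most
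$$\left(\frac{n}{Q\mu_y}+1\right)\mu_y\ \le\ \frac nQ+D\ \le\ \frac{2n}{Q}$$
pairs of $B_1\cup\dots\cup B_n$.

We choose the values $\varphi_j(x)\in I$ one at a time. For $\varphi_j(x)$, we exclude the values already taken by $\varphi_j$. We also exclude the vertices already joined, in an earlier set, to $\sigma_j(y)$ for some $y\in N_H(x)$. This excludes at most
$$|X|+\frac{2dn}{Q}\le\frac{\varepsilon n}{20}+\frac{\varepsilon n}{8}<|I|$$
vertices, so a choice is always available. The resulting maps are injective, and the $n>b$ sets $B_j$ are pairwise disjoint. ∎

By Proposition 4.1, the graph $H^\circ$ contains a roomy witness $H'$, and $\Delta(H')\le D'$. All vertices of $X$ are isolated in $H^\circ$, and so are all isolated vertices of $H$ outside $F$. Hence
$$\mathrm{iso}(H')\ge\mathrm{iso}(H)+|X|-|F|\ge\mathrm{iso}(H)+\gamma n.$$
This completes the proof. ∎

We can now prove our first result, which we restate.

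**Main Theorem 1.** *For every $\varepsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$, every non-trivial property $f$ of $n$-vertex graphs satisfies $\mathrm{bs}(f)>(1-\varepsilon)n$.*

*Proof.* We may assume that $\varepsilon\le1/10$. Take $D_0$ from Proposition 5.1 and $\gamma$ from Proposition 6.1. Set $T:=\lceil1/\gamma\rceil$ and $D_{i+1}:=D'(\varepsilon,D_i)$ for $0\le i<T$. These numbers depend only on $\varepsilon$. So we can choose $n_0$ large enough for Sections 2–5, and for Proposition 6.1 with each of $D_0,\dots,D_{T-1}$.

Suppose that $n\ge n_0$ and $\mathrm{bs}(f)\le(1-\varepsilon)n$. Proposition 5.1 gives a roomy witness of maximum degree at most $D_0$. Applying Proposition 6.1 $T$ times gives a graph with at least $\varepsilon n/2+T\gamma n>n$ isolated vertices, which is impossible. ∎

## 7 Properties of Directed Graphs

The argument above moves edges only along vertex maps, and all of its disjointness claims concern the underlying vertex pairs. It therefore carries over to directed graphs.

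**Main Theorem 2.** *The minimum block sensitivity of a non-trivial property of $n$-vertex directed graphs is $(1\pm o(1))n$.*

*Proof.* For the upper bound, consider the property that some vertex has no outgoing arc. It is certified by the $n-1$ absent arcs at such a vertex. Its negation is certified by one outgoing arc at each vertex. So its block sensitivity is at most $n$.

For the lower bound, we read Sections 2–6 with the following conventions. Graphs and blocks are sets of arcs, and $|G|$ counts arcs. Degrees, neighbourhoods, distances, components, independent sets and profiles refer to the underlying simple graph. Whenever an edge is transferred to other vertices, it keeps its direction.

The number of arcs is at least the number of underlying edges, so (1) and Lemma 2.2 remain valid. Sets of arcs are disjoint whenever their underlying pairs are disjoint. Three places need adjustment.

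1. In Lemma 2.3, we choose the copies of $T$ so that their underlying edge sets are disjoint.
2. In Section 3, $T$ is a directed graph whose underlying graph is a tree with at most $4/\varepsilon$ vertices. The number of such directed graphs is bounded in terms of $\varepsilon$, so only the constant $c$ changes. The set $L_{ij}$ consists of the arcs between $x_i$ and $R_j$ that correspond to the arcs at $x$ in $T$.
3. In Section 6, $H^\circ$ contains the arc $(u,u')$ exactly when $H-X$ has an arc from the bag of $u$ to the bag of $u'$. A move now adds at most $2LD'$ arcs, so we double the constant $C$. The bound on the number of moves that add a given arc is unchanged.

All other steps apply word for word. ∎
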